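\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}

\title{Densities of loops in the O(1) dense loop model and of critical
percolation clusters on a cylinder without the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Povolotsky's formulas for the
densities of contractible and non-contractible loops of the $O(1)$ dense
loop model on a cylinder of any even circumference $L$, and hence for the
densities of critical percolation clusters. When the two vertices have
probabilities $p$ and $1-p$, the densities are polynomials in $p$. They are
determined by a linear inversion relation and one special value. We solve
these conditions with functions obtained from $\sin u$ by repeated
differentiation. At $p=1/2$ a two-term recurrence gives the answer. No Bethe
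ansatz, T-Q equation or hypergeometric summation is needed.
\end{abstract}

\section{Introduction}

The $O(1)$ dense loop model describes the interfaces of critical bond
percolation on the square lattice. Many of its averages have closed forms at
every finite size. This note concerns the most basic of them, the number of
loops per site.

Take the square lattice on a vertical cylinder, with $L=2N$ sites in each
horizontal row. At every site join the four incident bonds in pairs in one
of two ways:
\[
\mathsf A:\ \text{left to top, bottom to right};\qquad
\mathsf B:\ \text{left to bottom, top to right}.
\]
The choices are independent and equally likely. No path can cross a row
$\mathsf{ABAB}\dots\mathsf{AB}$. Almost surely such rows occur infinitely
often in both directions, so every path is a closed loop. A loop is either
contractible or winds once around the cylinder. The densities $\nu_c(L)$ and
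$\nu_{nc}(L)$ are the mean numbers of loops of these two kinds per site. By
translation invariance, $L\nu_c$ and $L\nu_{nc}$ are the mean numbers of
such loops whose highest row is a given one.

The passage to percolation is standard \cite{BKW,P1}. Colour the faces as a
chessboard. The black faces, $N$ per row, are the sites of a square lattice
rotated by $45^\circ$. Call its bond open if no loop crosses it. This is
bond percolation with probability $1/2$, and the white faces carry the dual
configuration. Contractible loops correspond bijectively, as outer
boundaries, to the non-wrapping clusters of both colours. A shift by one
column exchanges the colours, so there are on average $L\nu_c/2$
non-wrapping black clusters per row. A wrapping black cluster has two
non-contractible boundary loops, and each non-contractible loop borders one
such cluster, so there are $L\nu_{nc}/2$ of these per row. Dividing by $N$,
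we see that $\nu_c$ and $\nu_{nc}$ are also the densities of non-wrapping
and wrapping clusters.

The cluster density in the plane goes back to Temperley and Lieb \cite{TL}
and was put in closed form in \cite{ZFA}. Its leading corrections on a
cylinder were predicted from conformal field theory \cite{KZ,ABPRR}. The
exact densities for all even $L$ were found by Povolotsky \cite{P1}. He
passes to the six-vertex model, applies the Bethe ansatz, and differentiates
the largest eigenvalue by means of the T-Q equation, its conjugate and their
quantum Wronskian, following Fridkin, Stroganov and Zagier \cite{FSZ}. Eight
values of two hypergeometric solutions and their derivatives are then found
from extensions of Kummer's theorem. A long reduction of sums of gamma
functions, outlined in \cite{P1}, ends the calculation. The later papers on
tilted lattices \cite{P2} and odd circumference \cite{PT} also rest on the
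Bethe ansatz and the T-Q equation.

Here we prove the formulas of \cite{P1} by solving linear equations for the
densities themselves. The equations come from three identities for the loop
transfer matrix: commutation \cite{Baxter,DZ,Romik}, the braid limit, and
the inversion relation \cite{S79,Pearce}. All three are known (for the last
two in loop language see \cite{MPR,MKP}), and we reprove each in a
paragraph. The equations are solved by the classical Darboux ladder for the
potential $1/\sin^2$ \cite{IH}. The functions it produces are also known:
up to normalization, $\sin^n(3u)\,y_n(u)$ below is the function used by
Stroganov \cite{S01} for the XXZ chain of odd length $2n+1$, and its
differential equation is his (see also \cite{BM}). Our contribution is to
observe that the first-order part of the inversion relation determines the
densities, and that products of the $y_n$ make this linear problem
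triangular. The proof uses no result of the papers just cited.

\section{Results}

The statement to be proved is the pair of formulas (\ref{nuc}) and
(\ref{nunc}), for every $N\ge1$. Both are written in terms of the rational
number
\begin{equation}\label{r}
r_N=\frac{\Gamma(\frac N2)\,\Gamma(\frac{3N+1}2)}
         {\Gamma(\frac{N+1}2)\,\Gamma(\frac{3N}2)}
   =\prod_{k=0}^{N-1}\frac{N+2k+1}{N+2k}.
\end{equation}

\subsection{Contractible loops}

Contractible loops, and non-wrapping clusters, have density
\begin{equation}\label{nuc}
\nu_c(2N)=\frac34\Big(r_N+\frac3{r_N}\Big)-\frac52
=\frac18,\ \frac{17}{160},\ \frac{913}{8960},\ \dots
\end{equation}

\subsection{Non-contractible loops}

Non-contractible loops, and wrapping clusters, have density
\begin{equation}\label{nunc}
\nu_{nc}(2N)=\frac1{4N}\Big(r_N-\frac3{r_N}\Big)
=\frac18,\ \frac{11}{320},\ \frac{421}{26880},\ \dots
\end{equation}

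\subsection{Comparison to earlier results}

In \cite{P1} the densities appear as
\begin{align*}
\nu_c&=\frac{3a}{4b}
 +\frac{\pi^2\,2^{-2N}3^{2-3N}\,\Gamma(3N)}{d^2\,\Gamma(N)}-\frac52,\\
\nu_{nc}&=\frac{2^{2N-4}\,\Gamma(N)}{N\pi^2\,\Gamma(3N)}
 \big(3^{3N}d^2-12\pi^2b^2\big),
\end{align*}
where we have abbreviated
\[
a=\frac{\Gamma(\frac{3N+1}2)}{\Gamma(\frac{N+1}2)},\qquad
b=\frac{\Gamma(\frac{3N}2)}{\Gamma(\frac N2)},\qquad
d=\Gamma\big(\tfrac N2+\tfrac16\big)\Gamma\big(\tfrac N2+\tfrac56\big).
\]
The duplication and triplication formulas give $\Gamma(3N)/\Gamma(N)=4^Nab$
and $d=2\pi\,3^{-3N/2}a$. Since $r_N=a/b$, these expressions coincide with
(\ref{nuc}) and (\ref{nunc}). The form (\ref{nuc}) was already noted in
\cite{PT}.

For large $L$, Stirling's series gives $r_N=\sqrt3\,e^{\delta}$ with
$\delta=\frac1{3L}-\frac{26}{81L^3}+\frac{1936}{1215L^5}+O(L^{-7})$. Thus
\begin{align*}
\nu_c&=\frac{3\sqrt3}2\cosh\delta-\frac52
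 =\frac{3\sqrt3-5}2+\frac{L^{-2}}{4\sqrt3}-\frac{23L^{-4}}{48\sqrt3}
  +O(L^{-6}),\\
\nu_{nc}&=\frac{\sqrt3}L\sinh\delta
 =\frac{L^{-2}}{\sqrt3}-\frac{17L^{-4}}{18\sqrt3}
  +\frac{1021L^{-6}}{216\sqrt3}+O(L^{-8}).
\end{align*}
These are the expansions of \cite{P1}, and the constant term is the planar
value of \cite{TL,ZFA}.

\section{From loops to linear equations}\label{sec:lin}

Let the vertices $\mathsf A$ and $\mathsf B$ now have probabilities $p$ and
$1-p$, with $0<p<1$. For this model put
\[
g(p)=\nu_c,\qquad h(p)=L\nu_{nc},\qquad s=p(1-p).
\]
For a rational function $F$ of $p$ write $F^*(p)=F\big(p/(p-1)\big)$. In
this section we prove that
\begin{gather}
g\text{ and }h\text{ are polynomials in }s\text{ of degree at most }N,
 \label{poly}\\
g|_{s=1}=\tfrac12,\qquad h|_{s=1}=1,\label{norm}\\
g+g^*=\frac{p^2}{p-1}+O(p^{2N}),\qquad h+h^*=O(p^{2N})\qquad(p\to0).
 \label{inv}
\end{gather}

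\paragraph{The transfer matrix.}
Cut the cylinder between two rows. The paths below the cut join its $L$
bonds by $N$ disjoint arcs. Their isotopy class in the half-cylinder is
called a link pattern. Let $T(p)$ be the operator on linear combinations of
link patterns that adds a row on top. It assigns weights $p$ and $1-p$ to
the vertices, a weight $w$ to each contractible loop that the row closes,
and a weight $v$ to each non-contractible one. Its entries are polynomials
in $p,w,v$, of degree at most $L$ in $p$.

To compute with two rows, we read a column of two sites as a diagram on
three strands. Its inputs $1,2,3$ are the lower left, upper left and top
bonds. Its outputs $1,2,3$ are the bottom, lower right and upper right
bonds. Let $e_j$, $j=1,2$, be the Temperley--Lieb diagram that joins inputs
$j,j+1$ and joins outputs $j,j+1$. Products are read from left to right, and
\[
e_j^2=we_j,\qquad e_1e_2e_1=e_1,\qquad e_2e_1e_2=e_2 .
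\]
Put $R_j(p)=1-p+pe_j$. A column with parameter $p$ in the lower site and
$p'$ in the upper site is then $R_2(p')R_1(p)$.

\paragraph{Proof of (\ref{poly}).}
Let $w=v=1$ and $p,p'\in(0,1)$. Expanding the products gives
\[
R_1(x)R_2(p')R_1(p)-R_2(p)R_1(p')R_2(x)
 =\big(x(1-p+pp')+p-p'\big)(e_1-e_2).
\]
For $x=(p'-p)/(1-p+pp')$ this vanishes, which is the Yang--Baxter equation.
It says that $R(x)$, placed on the two horizontal bonds, passes through a
column and exchanges $p$ with $p'$. As $x\ne1$, $R(x)$ is invertible. Insert
$R(x)^{-1}R(x)$ into a double row and carry $R(x)$ around the cylinder. The
result is $T(p')T(p)=T(p)T(p')$.

The matrix $T(p)$ is stochastic. It has a unique stationary law $\psi$,
because the row $\mathsf{AB}\dots\mathsf{AB}$ sends all link patterns to the
same one. This $\psi$ is the law of the pattern below any cut. By
commutation $T(p')\psi$ is also stationary for $T(p)$, so $T(p')\psi=\psi$.
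Hence $\psi$ does not depend on $p$. If $\sigma$ denotes the sum of
coordinates, then $\sigma\psi=1$ and
\begin{equation}\label{fix}
\sigma T(p)=\sigma,\qquad T(p)\psi=\psi\qquad(w=v=1).
\end{equation}
These are polynomial identities, so they hold for all complex $p$. The loops
whose highest row is the added one are exactly those that it closes.
Therefore
\begin{equation}\label{der}
Lg(p)=\partial_w\,\sigma T(p)\psi,\qquad
h(p)=\partial_v\,\sigma T(p)\psi,
\end{equation}
where the derivatives are taken at $w=v=1$ with $\psi$ held fixed. So $g$
and $h$ are polynomials in $p$ of degree at most $2N$. A left--right
reflection exchanges $\mathsf A$ and $\mathsf B$, so they are invariant
under $p\to1-p$. This proves (\ref{poly}).

We shall use two consequences of (\ref{fix}). First, (\ref{der}) remains
true when $p$ depends analytically on $w$, because $\sigma T(p)\psi=1$ for
all $p$ at $w=v=1$. Second, by the Leibniz rule, the derivative of
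$\sigma T(p')T(p)\psi$ is the sum of the derivatives of $\sigma T(p')\psi$
and $\sigma T(p)\psi$.

\paragraph{Proof of (\ref{norm}).}
Each arc of a link pattern cuts a disc off the half-cylinder, and an
innermost arc joins two neighbouring bonds. Look at the two vertices placed
on top of it. The choices $\mathsf{AA}$, $\mathsf{BB}$ and $\mathsf{AB}$
give the same connections, and the last also closes a contractible loop.
Their total weight is
\[
p^2+(1-p)^2+ws=1-(2-w)s .
\]
The choice $\mathsf{BA}$ has weight $s$. It joins the left end of the pair
to the right end and reproduces the arc above the row.

Choose $p=p(w)$, analytic near $w=1$, so that $s=1/(2-w)$. Then only
$\mathsf{BA}$ survives. The arc passes through the row with a factor $s$,
and a row of $L-2$ sites is left on top of the other arcs. After $N$ such
steps the whole pattern has passed, leaving one non-contractible loop.
Hence $T(p)=v(2-w)^{-N}\,\mathrm{Id}$. Now (\ref{der}) gives $Lg=N$ and
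$h=1$ at $s=1$.

\paragraph{Proof of (\ref{inv}).}
For $p$ near $0$ define $t$ by $p+t+(w-2)pt=0$, and put
\[
\rho=(1-p)(1-t)=1+(w-1)pt .
\]
A column of the double row $T(1-t)T(p)$ is
\[
R_2(1-t)R_1(p)=\rho\,e_2+Y,\qquad Y=t(1-p)+pt\,e_1+p(1-t)\,e_2e_1 .
\]
Here $Y$ is divisible by $p$, and $e_1Y=\big(p+t+(w-2)pt\big)e_1=0$. Thus
$Y$ vanishes when its two left bonds are joined to each other. A column
$e_2$ standing immediately to its left does just that. So, when we expand
the product of $L$ columns around the cylinder, all terms containing both
$e_2$ and $Y$ vanish. A ring of $L$ columns $e_2$ is the identity. Therefore
\[
T(1-t)T(p)=\rho^L\,\mathrm{Id}+p^LM,
\]
with $M$ analytic in $(p,w,v)$ near $(0,1,1)$. Place this between $\sigma$
and $\psi$ and differentiate in $w$ or $v$ at $w=v=1$, where $t=p/(p-1)$. We
get
\[
g(p)+g(1-t)=pt+O(p^L),\qquad h(p)+h(1-t)=O(p^L).
\]
Since $g(1-t)=g(t)$ and $h(1-t)=h(t)$, this is (\ref{inv}).

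\section{Darboux ladder and the solution}\label{sec:sol}

Put $\lambda=\pi/3$, $q=e^{\ii\lambda}$, $z=e^{\ii u}$ and
\[
p=\frac{\sin u}{\sin(u+\lambda)},\qquad
1-p=\frac{\sin(\lambda-u)}{\sin(u+\lambda)},\qquad
1-s=\frac{3}{4\sin^2(u+\lambda)} .
\]
Then $p$ is a M\"obius function of $z^2$. The substitution $p\to1-p$ becomes
$u\to\lambda-u$, and $F^*$ is obtained from $F$ by $u\to-u$. The value $s=1$
is reached as $z\to0$, and $s$ has a double pole at $u=-\lambda$.

\paragraph{The ladder.}
Let $D_n^\pm=\partial_u\pm3n\cot3u$ and define
\begin{equation}\label{up}
y_0=\sin u,\qquad (3n-1)\,y_n=D_n^-y_{n-1}\quad(n\ge1).
\end{equation}
With $H_n=\partial_u^2-9n(n+1)/\sin^23u$ we have $D_n^+D_n^-=H_{n-1}+9n^2$
and $D_n^-D_n^+=H_n+9n^2$. If $H_{n-1}y_{n-1}=-y_{n-1}$, as is true for
$n=1$, the first identity gives
\begin{equation}\label{down}
(3n+1)\,y_{n-1}=D_n^+y_n ,
\end{equation}
and the second then gives $H_ny_n=-y_n$. So (\ref{down}) holds for all
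$n\ge1$.

The function $\cot3u$ is odd and $\lambda$-periodic. It has simple poles on
$\lambda\mathbb Z$ and equals $-\ii+O(z^6)$ as $z\to0$. Induction in
(\ref{up}) therefore shows that $y_n$ is an odd rational function of $z$,
that its poles in $u$ lie in $\lambda\mathbb Z$ and have order at most $n$,
and that
\begin{gather}
y_n(-u)=(-1)^{n+1}y_n(u),\qquad y_n(u+\lambda)+y_n(u-\lambda)=y_n(u),
 \label{sym}\\
y_n=\frac{\ii^{\,n-1}}2\big(c_nz-z^{-1}\big)+O(z^5),\qquad
c_n=\prod_{j=1}^n\frac{3j+1}{3j-1}.\label{yinf}
\end{gather}
Moreover, \emph{$y_n$ has a zero of order exactly $n+1$ at $u=0$.} Indeed,
let $y_{n-1}=\kappa u^n+O(u^{n+2})$ with $\kappa\ne0$. Since
$D_n^\pm=\partial_u\pm n/u+O(u)$, equation (\ref{up}) gives
$y_n=\kappa'u^{n+1}+O(u^{n+3})$, and (\ref{down}) gives
$(2n+1)\kappa'=(3n+1)\kappa$.

\paragraph{Products.}
Set $G_{m,n}(u)=y_m(u)\,y_n(\lambda-u)$ and $G_n=G_{n,n}$. Writing
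$y_n(\lambda-u)=(-1)^{n+1}y_n(u-\lambda)$, we obtain from (\ref{sym}) and
(\ref{yinf})
\begin{gather}
G_{m,n}+(-1)^{m+n}G_{m,n}^*=(-1)^{n+1}y_my_n,\label{key}\\
G_{m,n}=\frac{\ii^{\,m-n}}4\big(qz^{-2}-c_mq-c_nq^{-1}\big)+O(z^2).
 \label{Ginf}
\end{gather}
Equations (\ref{up}) and (\ref{down}) give
\[
\partial_uG_{N-1,N}=(3N-1)G_N-(3N+1)G_{N-1}=-\partial_uG_{N,N-1}.
\]
So the sum of these two products is a constant, which we read off from
(\ref{Ginf}):
\begin{equation}\label{W}
W=G_{N-1,N}+G_{N,N-1}=\frac{\sqrt3}4\,(c_N-c_{N-1})\ne0 .
\end{equation}

\paragraph{The homogeneous equation.}
Let $E$ be the space of functions $P(s)/(1-s)$, where $P$ is a polynomial of
degree at most $N+1$. Its dimension is $N+2$. In terms of $u$, it consists
of the rational functions of $z^2$ that
\begin{itemize}
\item are invariant under $u\to\lambda-u$,
\item are $O(z^{-2})$ as $z\to0$, and
\item have poles only at $u\equiv-\lambda\pmod\pi$, of order at most $2N$.
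\end{itemize}
It contains $1,G_0,\dots,G_N$, since at $u=0$ and $u=\lambda$ the zero of
one factor of $G_n$ cancels the pole of the other.

By (\ref{key}), $G_n+G_n^*=\pm y_n^2$. The map $F\mapsto F+F^*$ thus sends
$1,G_0,\dots,G_N$ to functions that vanish at $u=0$ to the exact orders
$0,2,\dots,2N+2$. Hence these $N+2$ functions form a basis of $E$, and
$F+F^*=O(u^{2N})$ holds only for combinations of $G_{N-1}$ and $G_N$. By
(\ref{Ginf}),
\begin{equation}\label{Gn}
G_n=\tfrac14\big(qz^{-2}-c_n\big)+O(z^2).
\end{equation}
So such a combination is finite at $s=1$ only if it is a multiple of
$G_{N-1}-G_N$, whose value there is $W/\sqrt3$. We have proved the
following.

\medskip\noindent
\emph{If $F\in E$ is finite at $s=1$ and $F+F^*=O(u^{2N})$, then}
\begin{equation}\label{hom}
F=F|_{s=1}\cdot\frac{\sqrt3}W\,\big(G_{N-1}-G_N\big).
\end{equation}

\section{Calculating the densities}\label{sec:calc}

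By (\ref{poly})--(\ref{inv}), formula (\ref{hom}) applies to $h$ and gives
\begin{equation}\label{h}
h=\frac{\sqrt3}W\,\big(G_{N-1}-G_N\big).
\end{equation}

For $g$, note that $1/s+1/s^*=3+p^2/(1-p)$. So $\frac32-\frac1s$ satisfies
the conditions (\ref{norm}) and (\ref{inv}) imposed on $g$, but it has a
pole at $s=0$. To remove the pole we use
\[
K=\cot3u\,\big(G_{N-1,N}-G_{N,N-1}\big)=\cot3u\,\big(W-2G_{N,N-1}\big).
\]
The first form shows that $K$ is invariant under $u\to\lambda-u$ and has a
pole of order at most $2N$ at $-\lambda$. With (\ref{Ginf}) and (\ref{Gn})
it also gives $K=-G_{N-1}-G_N+O(z^2)$. The second form, with
$G_{N,N-1}=O(u^2)$ and (\ref{key}), shows that as $u\to0$
\[
K=\frac W{3u}+O(u),\qquad K+K^*=\pm2\cot3u\;y_Ny_{N-1}=O(u^{2N}).
\]
Now consider
\[
F=g-\frac32+\frac1s-\frac{3\sqrt3}{2W}\big(G_{N-1}+G_N+K\big).
\]
Since $1/s=\sqrt3/(2u)+O(1)$, this function is regular at $u=0$, and by
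symmetry at $u=\lambda$. Hence $F\in E$. It vanishes at $s=1$ and satisfies
$F+F^*=O(u^{2N})$. By (\ref{hom}) it is zero, that is,
\begin{equation}\label{g}
g=\frac32-\frac1s+\frac{3\sqrt3}{2W}\big(G_{N-1}+G_N+K\big).
\end{equation}

It remains to put $u=\pi/6$, where $p=1/2$, $s=1/4$ and $\cot3u=0$. Write
$\eta_n=y_n(\pi/6)$. At this point $K=0$, $G_n=\eta_n^2$ and
$W=2\eta_{N-1}\eta_N$, so (\ref{g}) and (\ref{h}) become
\begin{equation}\label{mid}
\nu_c=\frac{3\sqrt3}4\Big(\frac{\eta_{N-1}}{\eta_N}
 +\frac{\eta_N}{\eta_{N-1}}\Big)-\frac52,\qquad
\nu_{nc}=\frac{\sqrt3}{4N}\Big(\frac{\eta_{N-1}}{\eta_N}
 -\frac{\eta_N}{\eta_{N-1}}\Big).
\end{equation}
The ladder relations (\ref{up}) and (\ref{down}) reduce to
\[
(3n+2)\,\eta_{n+1}=y_n'(\pi/6)=(3n+1)\,\eta_{n-1},\qquad
\eta_0=\frac12,\quad\eta_1=\frac{\sqrt3}4 .
\]
So the sequence $\sqrt3\,\eta_{n-1}/\eta_n$ starts with $2$, and the product
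of its $n$th and $(n+1)$th terms is $3(3n+2)/(3n+1)$. By
$\Gamma(x+1)=x\Gamma(x)$, the sequence (\ref{r}) has the same two
properties. Hence $\sqrt3\,\eta_{N-1}/\eta_N=r_N$, and (\ref{mid}) turns
into (\ref{nuc}) and (\ref{nunc}). This completes the proof.

\section{Discussion and outlook}

We have derived both densities from the linear conditions
(\ref{poly})--(\ref{inv}), without finding the stationary law $\psi$. The
derivation accounts for the shape of the answer. The constant $-5/2$ is the
value of the particular solution $\frac32-\frac1s$. The gamma functions
enter only through $r_N$, because the ladder becomes a two-term recurrence
at the isotropic point.

Formulas (\ref{h}) and (\ref{g}) also give the loop densities for every $p$.
For small $N$ one can solve (\ref{poly})--(\ref{inv}) by hand:
\[
\begin{array}{c|c|c}
N&\nu_c&L\nu_{nc}\\ \hline
1&s/2&s\\
2&(4s+s^2)/10&(2s+3s^2)/5\\
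3&(54s+11s^2+5s^3)/140&(18s+27s^2+25s^3)/70
\end{array}
\]
At $s=1/4$ these give the values listed in (\ref{nuc}) and (\ref{nunc}),
which is a check independent of sections \ref{sec:sol} and \ref{sec:calc}.

The proofs of commutation and of the inversion identity for $T$ do not use
the parity of $L$. It would therefore be natural to treat the odd cylinder
of \cite{PT} in the same way, and to try the tilted lattices of \cite{P2}.
A second derivative of the inversion identity should lead to equations of
the type (\ref{inv}) for the variances of the numbers of loops. We have not
pursued these questions here.

\end{document}
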